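\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\pl}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corol}[proposition]{Corollary}

\title[Flexibility for analytic surfaces]{Marked length spectrum flexibility for analytic surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact analytic negatively curved surface with non-empty strictly convex boundary is never determined by its marked length spectrum. Every such surface lies in analytic families, with arbitrarily many parameters, whose members have analytically conjugate geodesic flows and are pairwise nowhere locally isometric. This answers negatively a question of Guedes Bonthonneau, Guillarmou and J\'ez\'equel. The deformations exist without any curvature assumption and can be chosen to respect any finite group of symmetries.
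\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold, either closed or with strictly convex boundary. Each non-trivial free homotopy class $c$ contains a shortest loop, which is a closed geodesic. The \emph{marked length spectrum} of $g$ is the map
\[
L_g:c\longmapsto \min_{\gamma\in c}\ell_g(\gamma),
\]
and the rigidity problem asks whether $L_g$ determines $g$. For closed surfaces it does within the class of negatively curved metrics, by Otal \cite{Ot} and Croke \cite{Cr}, and within the class of Anosov metrics, by Guillarmou--Lefeuvre--Paternain \cite{GLP}.

When $\pl M\neq\emptyset$, rigidity has been obtained from the geodesics that join boundary points:
\begin{itemize}
\item Guillarmou--Mazzucchelli \cite{GM} recover a negatively curved surface from its marked boundary distance, and Erchenko--Lefeuvre \cite{EL} extend this to surfaces of Anosov type.
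\item Guedes Bonthonneau--Guillarmou--J\'ez\'equel \cite{GGJ} prove, in every dimension, that two analytic manifolds of Anosov type with the same scattering data are isometric.
\end{itemize}
Closed geodesics stay away from $\pl M$, so a smooth metric can be modified near the boundary without changing $L_g$. An analytic metric admits no such local modification. This leads to the following question, raised in \cite[Section 1]{GGJ}:

\emph{Is an analytic negatively curved manifold with strictly convex boundary determined by its marked length spectrum?}

The position of the boundary must of course be disregarded, and for surfaces the case of interest is $\chi(M)<0$. Two results point towards a positive answer:
\begin{itemize}
\item De Simoi--Kaloshin--Leguil \cite{DKL} prove the analogous statement for analytic open dispersing billiards, under symmetry and genericity assumptions.
\item Florio--Leguil \cite{FL} show that the marked lengths of periodic orbits determine a three-dimensional contact Axiom A flow on a basic set up to smooth conjugacy.
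\end{itemize}

We prove that the answer is negative for \emph{every} surface. Call two Riemannian surfaces \emph{nowhere locally isometric} if no non-empty open subset of one is isometric to an open subset of the other.

\begin{theorem}\label{Th1}
Let $(M,g)$ be a compact connected real analytic negatively curved surface with non-empty analytic strictly convex boundary, and let $d\geq1$. There is an analytic family $(g_u)$ of analytic negatively curved metrics on $M$ with strictly convex boundary, indexed by a ball of $\R^d$ centred at $0$, such that $g_0=g$,
\[
L_{g_u}=L_g\quad\textrm{for all }u,
\]
and $(M,g_u)$ and $(M,g_{u'})$ are nowhere locally isometric whenever $u\neq u'$.
\end{theorem}

In particular the non-uniqueness does not come from moving the boundary: when $\chi(M)<0$, the convex cores are pairwise non-isometric.

The deformations preserve much more than lengths, and they require neither negative curvature nor convexity. Write $S^*_gM$ for the unit cotangent bundle and $\mc K^g\subset S^*_gM$ for the trapped set, that is, the union of the orbits of the geodesic flow that stay over $M$ for all time. Theorem \ref{Th1} follows from the next result by restricting to a smaller ball.

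\begin{theorem}\label{Th2}
Let $(M,g)$ be a compact connected real analytic Riemannian surface with non-empty analytic boundary, let $G$ be a finite group of isometries of $(M,g)$, and let $d\geq1$. There are a neighbourhood $U$ of $M$ in an analytic extension of $(M,g)$, a ball $B\subset\R^d$ centred at $0$, and an analytic family $(g_u)_{u\in B}$ of $G$-invariant analytic metrics on $U$, conformal to $g_0=g$, with the following properties.
\begin{enumerate}
\item There are analytic embeddings $\kappa_u:S^*_gM\to S^*_{g_u}U$, tending to the identity as $u\to0$, that preserve the Liouville form and hence intertwine the geodesic vector fields.
\item If $u\neq u'$, then $(M,g_u)$ and $(M,g_{u'})$ are nowhere locally isometric.
\item If $\pl M$ is strictly convex for $g$, then it is strictly convex for $g_u$, and
\[
\kappa_u(\mc K^g)=\mc K^{g_u},\qquad L_{g_u}=L_g .
\]
\end{enumerate}
\end{theorem}

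Thus no invariant of the flow near the trapped set determines the metric. This includes the Lyapunov exponents and Birkhoff normal forms of the closed geodesics, and the dynamical zeta functions. Finite symmetry assumptions such as those of \cite{DKL} do not help either. For instance, starting from a hyperbolic pair of pants, one obtains analytic metrics of variable negative curvature whose flows are analytically conjugate to the hyperbolic one near the trapped set.

The metrics with a given spectrum also satisfy no relation of finite order at any point:

\begin{theorem}\label{Th3}
Let $(M,g)$ be as in Theorem \ref{Th2}, with strictly convex boundary. Let $P\subset M$ be finite and let $m\geq0$. If the $m$-jets of $\phi\in C^\infty(M,\R)$ at the points of $P$ are small enough, there is an analytic function $\omega$ on $M$, with the same $m$-jets as $\phi$ at these points, such that $\pl M$ is strictly convex for $e^\omega g$ and $L_{e^\omega g}=L_g$. The two geodesic flows are analytically conjugate near their trapped sets.
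\end{theorem}

A consequence for closed surfaces is that the Otal--Croke theorem cannot be localized. Discarding the geodesics that meet one disc, however small, leaves the metric undetermined everywhere else.

\begin{corol}\label{closed}
Let $(\Sigma,g)$ be a closed connected analytic negatively curved surface and $D\subset\Sigma$ an open disc. There are smooth negatively curved metrics $g'$, arbitrarily $C^\infty$-close to $g$, such that $L_{g'}(c)=L_g(c)$ for every class $c$ whose $g$-geodesic avoids $D$, while $g$ and $g'$ are nowhere locally isometric on $\Sigma\setminus\overline D$.
\end{corol}

Non-isometric surfaces with conjugate geodesic flows have been known for a long time. Among them are the Zoll spheres \cite{Gu}, the examples of Croke--Kleiner \cite{CK}, and the spheres of revolution studied recently by Abbondandolo--Mazzucchelli \cite{AM}; see \cite[Problems 3.2 and 3.3]{Ze} for the general question. Those constructions start from special metrics whose dynamics is not hyperbolic. Theorem \ref{Th2} applies to every analytic metric on a surface with boundary.

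Our results have the following limits. They do not settle the conjecture of \cite{GGJ} on scattering rigidity for smooth metrics of Anosov type. They do not apply to Euclidean billiards, since our deformations do not preserve flatness. They also leave open the question above in dimension at least three, for manifolds whose closed geodesics are not confined to a proper submanifold.\\

\textbf{Method of proof}: A conformal variation $fg$ leaves the lengths of closed geodesics unchanged to first order if $f$ is the derivative of some function $F$ along the geodesic flow. We take $F$ with finitely many Fourier modes in the fibres, as in the analysis of Guillemin--Kazhdan \cite{GK}. Its top mode must be a holomorphic section of a positive power of the tangent bundle, and each lower mode solves a $\db$ equation. On a closed surface of genus at least two there is no such non-zero section, and this is a source of rigidity. On a surface with boundary these sections form an infinite-dimensional space, and the $\db$ equations are always solvable. In higher dimension the corresponding space of conformal Killing tensors of a given rank is finite dimensional \cite{DS}, which is why the method is confined to surfaces.

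Following these variations for a finite time gives a non-local evolution equation for the conformal factor. In a local coordinate, it belongs to the dispersionless Veselov--Novikov hierarchy, which goes back to Krichever \cite{Kr}. Konopelchenko--Moro \cite{KM} derived this hierarchy as a family of deformations of the plane eikonal equation, and the cubic case of \eqref{chain}--\eqref{evol} below is their system (3.15)--(3.16), up to the direction of time. Taimanov \cite{Ta} used a related hierarchy to deform analytic tori in $\R^3$.

The work here is to solve the equation globally on a surface with boundary, in the analytic category, and to prove that the solutions are geometrically distinct. The Cauchy--Kovalevskaya method forces the domain to shrink, whereas $\db^{-1}$ depends on the whole domain. In Section \ref{sec:analytic} we therefore invert $\db$ on a moving domain, using norms in the style of Nagumo \cite{Na} and Walter \cite{Wa} with a fractional weight, for which no derivative is lost. In Section \ref{sec:proofs} we show that the resulting deformations move all jets freely, and we conclude by a transversality argument.

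The linearized statement may be compared with the injectivity of the X-ray transform along geodesics joining boundary points, used in \cite{GGJ}:

\begin{proposition}\label{linear}
On a compact connected analytic Riemannian surface with non-empty boundary, there are analytic functions with zero integral along every closed geodesic and with arbitrarily prescribed finite jets at finitely many points.
\end{proposition}

{\bf Notations}: Analytic means real analytic, up to the boundary if there is one. We write $\mc O(O)$ for the holomorphic functions on a Riemann surface $O$, and $K_g$ for the Gauss curvature of $g$. The constant $C$ may change from line to line.

\section{The deformation equation}\label{sec:equation}

\subsection{Geometric preliminaries}

Fix $(M,g)$ and $G$ as in Theorem \ref{Th2}. For Theorem \ref{Th3} and Proposition \ref{linear}, start with $G$ trivial. We may assume that $M$ is oriented. Otherwise, replace $M$ by its orientation cover and $G$ by the group of all lifts of its elements; the objects constructed below are invariant or equivariant, so they descend. Elements of $G$ may reverse the orientation.

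For small $\rho_0>0$, the metric and the action of $G$ extend analytically to the open surface $O$ obtained by attaching to $M$ an exterior normal collar of width $2\rho_0$. Let $\rho$ be $\rho_0$ plus the signed distance to $\pl M$, so that $M=\{\rho\geq\rho_0\}$. The function $\rho$ is $1$-Lipschitz and $G$-invariant, the set $\{\rho\geq0\}$ is compact, and the level sets $\{\rho=c\}$ with $0\leq c\leq\rho_0$ are smooth curves. We set $U:=\{\rho>3\rho_0/4\}$.

Isothermal coordinates are analytic and make $O$ an open Riemann surface. By the theorem of Gunning--Narasimhan \cite{GN}, there is a holomorphic immersion $z:O\to\C$. Hence $\pl=\pl_z$ and $\db=\pl_{\bar z}$ are globally defined, and
\[
g=n_0|dz|^2
\]
for a positive analytic function $n_0$.

A function denoted $a_j$, $b_j$ or $W_j$ will be regarded as the coefficient of a tensor in the frame $\pl_z^{\otimes(2j+1)}$, and $n$ as the coefficient of $n|dz|^2$. The group $G$ acts on tensors by pull-back, followed by complex conjugation if the orientation is reversed. This action is real linear and commutes with $\db$.

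Write a covector as $\xi=p\,dz+\bar p\,d\bar z$. For the metric $n|dz|^2$ we use the Hamiltonian
\[
H:=\frac{p\bar p}{n}=\frac14|\xi|^2 .
\]
The Hamiltonian vector field of a real function $F$ is
\[
X_F=(\pl_pF)\,\pl+(\pl_{\bar p}F)\,\db-(\pl F)\,\pl_p-(\db F)\,\pl_{\bar p},
\]
and $X_FH=-X_HF$.

\subsection{The equation and its solutions}

For an integer $r\geq0$, consider the linear system
\begin{equation}\label{chain}
\db a_r=0,\qquad \db a_{j-1}=-n\,\pl a_j-(2j+1)\,a_j\,\pl n\quad(1\leq j\leq r),
\end{equation}
coupled with the evolution equation
\begin{equation}\label{evol}
\pl_tn=-2\Re\pl(na_0).
\end{equation}
Both are $G$-equivariant. Indeed, $\pl a_j+(2j+1)a_j\pl\log n$ is the covariant derivative of the tensor $a_j$ along $\pl$, and $2\Re\big(n^{-1}\pl(na_0)\big)$ is the divergence of the real vector field $a_0\pl+\bar a_0\db$.

\begin{lemma}\label{bracket}
If $n>0$ and $(a_0,\dots,a_r)$ solves \eqref{chain}, then the function
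\begin{equation}\label{defF}
F:=2\Re\sum_{j=0}^rH^{-j}a_j\,p^{2j+1}
\end{equation}
is homogeneous of degree one in $\xi$ and satisfies $X_HF=2Hn^{-1}\Re\pl(na_0)$.
\end{lemma}

\begin{proof}
We have
\[
X_H=n^{-1}(\bar p\,\pl+p\,\db)+H(\pl\log n)\pl_p+H(\db\log n)\pl_{\bar p}.
\]
Since $X_HH=0$ and $\bar p=nH/p$, this gives
\[
X_H\big(H^{-j}a_jp^{2j+1}\big)
=\frac{H^{-j}p^{2j+2}}{n}\,\db a_j+\frac{H^{1-j}p^{2j}}{n}\big(n\,\pl a_j+(2j+1)a_j\,\pl n\big).
\]
By \eqref{chain}, the first term vanishes for $j=r$, and the second term with index $j\geq1$ cancels the first term with index $j-1$. The sum over $j$ is therefore $Hn^{-1}\pl(na_0)$. It remains to take real parts, $X_H$ being a real vector field.
\end{proof}

The next proposition is the analytic core of the paper, and is proved in Section \ref{sec:analytic}. Its parameter $W=(W_0,\dots,W_r)\in\mc O(O)^{r+1}$ accounts for the free holomorphic term in each equation of \eqref{chain}.

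\begin{proposition}\label{existence}
Fix $r\geq0$. There is a real linear $G$-equivariant map $W\mapsto(b_0,\dots,b_r)$, from $\mc O(O)^{r+1}$ to analytic solutions on $U$ of \eqref{chain} with $n=n_0$, such that $b_r=W_r$, each $b_j-W_j$ depends only on $W_{j+1},\dots,W_r$, and the following holds.

Let $\mc W$ be a finite-dimensional real space of $G$-invariant elements of $\mc O(O)^{r+1}$. For small $W\in\mc W$, the system \eqref{chain}--\eqref{evol} has a $G$-invariant solution on $[0,1]\times U$ with $n|_{t=0}=n_0$, such that:
\begin{enumerate}
\item the functions $n-n_0$ and $a_j$ extend holomorphically to a fixed complex neighbourhood of $\overline U$, where they are continuous in $t$ and uniformly $O(|W|)$;
\item the function $n_W:=n|_{t=1}$ is analytic in $(W,x)$, and its differential in $W$ at $W=0$ is
\begin{equation}\label{defL}
\mc LW:=-2\Re\pl(n_0b_0).
\end{equation}
\end{enumerate}
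\end{proposition}

For small $W$ the function $n$ is positive, and we set $g_W:=n_W|dz|^2$.

\subsection{Conjugacy of the geodesic flows}

\begin{lemma}\label{conjugacy}
For small $W\in\mc W$ there is a $G$-equivariant analytic embedding $\kappa_W:S^*_gM\to S^*_{g_W}U$ that preserves the Liouville form and tends to the identity as $W\to0$. If $\pl M$ is strictly convex for $g$, then it is strictly convex for $g_W$, and
\[
\kappa_W(\mc K^g)=\mc K^{g_W},\qquad L_{g_W}=L_g.
\]
\end{lemma}

\begin{proof}
Let $H_t$ and $F_t$ be the functions attached to the solution at time $t$, and let $\kappa^t$ be the flow of the time-dependent vector field $X_{F_t}$, with $\kappa^0={\rm Id}$. This field is invariant under dilations of the fibres, and is $O(|W|)$ on the unit cotangent bundle. So for small $W$, every trajectory that lies over $M$ at time $0$ or at time $1$ exists for $t\in[0,1]$, stays over $U$, and has a base point that moves by $O(|W|)$. By Proposition \ref{existence}(1), the maps $\kappa^t$ are analytic. They preserve the Liouville form because $F_t$ is homogeneous of degree one, and they are equivariant because $F_t$ is invariant.

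By \eqref{evol} and Lemma \ref{bracket},
\[
\pl_tH_t=-H_t\,\frac{\pl_tn}{n}=X_{H_t}F_t=-X_{F_t}H_t .
\]
Hence $H_t\circ\kappa^t=H_0$, and we take $\kappa_W:=\kappa^1$. The geodesic vector field is the Reeb field of the Liouville form on the unit cotangent bundle. Thus $\kappa_W$ sends geodesics to geodesics and preserves the time parameter.

Suppose that $\pl M$ is strictly convex. There is $\eta>0$ such that, on the collar $\{\rho_0\leq\rho\leq\rho_0+2\eta\}$, the function $\rho$ is smooth and its Hessian is negative on $\ker d\rho$. The same holds for every metric $g'$ that is $C^1$-close to $g$. The set $\mc K^{g'}$ is compact and invariant, and at a minimum of $\rho$ on it the corresponding geodesic is tangent to a level set, with $\rho''\geq0$. So $\mc K^{g'}$ lies over $\{\rho>\rho_0+2\eta\}$.

Take $W$ so small that this applies to $g_W$ and that base points move by less than $\eta$. Then $\kappa_W$ sends each orbit of $\mc K^g$ to a complete orbit over $M$, and $\kappa_W^{-1}$ does the same for $\mc K^{g_W}$. This proves $\kappa_W(\mc K^g)=\mc K^{g_W}$. In particular $\kappa_W$ induces a length-preserving bijection between the closed geodesics of the two metrics. The isotopy $\kappa^t$ keeps these curves in $M$, so the bijection preserves free homotopy classes. Therefore $L_{g_W}=L_g$.
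\end{proof}

\section{Proof of Theorems \ref{Th2} and \ref{Th3}}\label{sec:proofs}

Formula \eqref{defL} defines $\mc LW$ for all $W\in\mc O(O)^{r+1}$, invariant or not. We first show that its jets are unconstrained.

\begin{lemma}\label{jets}
Let $P\subset M$ be finite and $G$-invariant, let $m\geq0$ and $r=m+1$. For every $G$-invariant $\phi\in C^\infty(O,\R)$ there is a $G$-invariant $W\in\mc O(O)^{r+1}$ such that $\mc LW/n_0$ and $\phi$ have the same $m$-jet at each point of $P$.
\end{lemma}

\begin{proof}
Since $\mc L$ is real linear and equivariant, it suffices to find any $W$ with the required jets and then average it over $G$.

Fix $x\in P$ and subtract a constant from $z$ so that $z(x)=0$. Consider the solutions of \eqref{chain}, with $n=n_0$, in formal power series in $z,\bar z$. Let $\alpha,\beta\geq0$ with $\alpha+\beta\leq r$. Put $a_j=0$ for $j>\beta$ and $a_\beta=z^{\alpha+\beta}$. For $j=\beta,\dots,1$, let $a_{j-1}$ be the unique solution of \eqref{chain} divisible by $\bar z$. Only the term $-n_0(x)\pl a_j$ contributes to the lowest degree, so
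\[
a_0=(-n_0(x))^\beta\binom{\alpha+\beta}{\beta}z^\alpha\bar z^\beta+O(|z|^{\alpha+\beta+1}).
\]
Formal solutions form a complex vector space. By triangularity, every $r$-jet is therefore the jet of $a_0$ for some formal solution. The map $a_0\mapsto-2\Re\pl(n_0a_0)$ sends $r$-jets onto real $m$-jets. So at each $x\in P$ we can choose a formal solution $(a^x_j)$ for which $-2\Re\pl(n_0a^x_0)$ has the $m$-jet of $n_0\phi$.

We now choose $W_r,\dots,W_0$ in turn so that $b_j$ and $a_j^x$ have the same $r$-jet at each $x\in P$. We use the fact that holomorphic functions on an open Riemann surface have arbitrary finite jets on a finite set. For $j=r$, the series $a^x_r$ involves $z$ only and $b_r=W_r$, so the choice is possible. Suppose that $b_j-a_j^x=O(|z|^{r+1})$. Both families solve \eqref{chain}, hence
\[
\db(b_{j-1}-a^x_{j-1})=O(|z|^r),
\]
whatever $W_{j-1}$ is. The $r$-jet of $b_{j-1}-a_{j-1}^x$ is thus a polynomial in $z$ alone. Since $b_{j-1}-W_{j-1}$ does not depend on $W_{j-1}$, we can cancel these polynomials by the choice of $W_{j-1}$. At the last step, \eqref{defL} gives the result.
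\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3} and Proposition \ref{linear}]
If we have passed to the orientation cover, lift $P$ and $\phi$. By Lemma \ref{jets}, there is a finite-dimensional space $\mc W$ of invariant parameters on which $W\mapsto\mc LW/n_0$ maps onto the $m$-jets at $P$ of invariant functions. So the map sending $W$ to the $m$-jets of $\log(n_W/n_0)$ at $P$ is a submersion at $0$, and it attains every small jet with $W$ small. Theorem \ref{Th3} follows from Lemma \ref{conjugacy}.

For Proposition \ref{linear}, take $f=\mc LW/n_0$ and define $F$ by \eqref{defF} from $n_0$ and $(b_j)$. Lemma \ref{bracket} gives $X_HF=-fH$, so $f$ has zero integral along closed geodesics. Its jets can be prescribed by Lemma \ref{jets}.
\end{proof}

To distinguish the metrics $g_W$, we compare their curvatures in normal coordinates. Let $\mc E$ be the bundle of $g$-orthonormal frames over $M$, a compact manifold of dimension $3$. A frame $e\in\mc E$ at $x$ rescales to a $g_W$-orthonormal frame $(e_1,e_2)$. For an integer $R\geq1$, let $J(W,e)$ be the Taylor polynomial of degree $2R-2$ at $0$ of
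\[
\R^2\ni w\longmapsto K_{g_W}\big(\exp_x^{g_W}(w_1e_1+w_2e_2)\big).
\]
The map $J$ is smooth. If $(M,g_W)$ and $(M,g_{W'})$ have isometric non-empty open subsets, then
\begin{equation}\label{coincide}
J(W,e)=J(W',e')\quad\textrm{for some frames }e,e'\textrm{ over the interior of }M.
\end{equation}

\begin{lemma}\label{rank}
For every $R\geq1$ there are a finite-dimensional space $\mc W$ of invariant parameters and a ball $\mc W_0\subset\mc W$ centred at $0$ such that $\pl_WJ(W,e)$ has rank at least $R$ for all $W\in\mc W_0$ and $e\in\mc E$.
\end{lemma}

\begin{proof}
Take $r=2R+1$ and fix a frame $e$ at $x$. For $1\leq i\leq R$, Lemma \ref{jets} gives an invariant $W^i$ such that $\phi_i:=\mc LW^i/n_0$ has the same $2R$-jet as $\dist(\cdot,Gx)^{2i}$ on the orbit $Gx$. In normal coordinates at $x$,
\[
\phi_i=|w|^{2i}+O(|w|^{2i+1}).
\]
Under the variation $\dot g=\phi_ig$, the curvature varies by
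\[
\dot K=-\phi_iK_g-\tfrac12\Delta_g\phi_i=-2i^2|w|^{2i-2}+O(|w|^{2i-1}).
\]
The frame does not vary to first order, since $\phi_i(x)=0$. The Christoffel symbols vary by $O(|w|^{2i-1})$, so the exponential map varies by $O(|w|^{2i+1})$. Hence the lowest-order term of $\pl_WJ(0,e)W^i$ is $-2i^2|w|^{2i-2}$, and these $R$ polynomials are linearly independent.

The rank is lower semicontinuous and does not decrease when $\mc W$ is enlarged. By compactness of $\mc E$, the span of the $W^i$ obtained from finitely many frames gives rank at least $R$ on $\{0\}\times\mc E$, and then on $\mc W_0\times\mc E$ for a small ball $\mc W_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Apply Lemma \ref{rank} with $R=2d+7$, and shrink $\mc W_0$ so that Lemma \ref{conjugacy} holds on it. Let $B$ be the open unit ball of $\R^d$. Let $\mc P$ be the set of polynomial maps $A:\R^d\to\mc W$ of degree at most $2$ with $A(0)=0$ and $A(\overline B)\subset\mc W_0$. It is a non-empty open subset of a finite-dimensional vector space. For any $A\in\mc P$, the family $g_u:=g_{A(u)}$ satisfies (1) and (3). We show that it satisfies (2) for almost every $A$.

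Let $\mc Y$ be the manifold of tuples $(A,u,u',e,e')$, where $A\in\mc P$, the points $u,u'\in B$ satisfy $u\neq0$ and $u\neq u'$, and $e,e'$ are frames over the interior of $M$. Its dimension is $\dim\mc P+2d+6$. Define
\[
\Psi(A,u,u',e,e'):=J(A(u),e)-J(A(u'),e').
\]
Given such $u,u'$, there is a real polynomial $q$ of degree at most $2$ with $q(0)=q(u')=0$ and $q(u)=1$. For instance, multiply a linear form equal to $1$ at $u$ by an affine function equal to $1$ at $u$ and to $0$ at $u'$. Adding $qW$ to $A$ changes $A(u)$ by $W$ and leaves $A(u')$ fixed. By Lemma \ref{rank}, $d\Psi$ therefore has rank at least $R$ everywhere on $\mc Y$.

Near any point of $\mc Y$, some $R$ components of $\Psi$ have independent differentials. So $\Psi^{-1}(0)$ is contained in a countable union of submanifolds of dimension
\[
\dim\mc P+2d+6-R=\dim\mc P-1,
\]
and its projection to $\mc P$ has measure zero. Choose $A$ outside this projection. If $u\neq u'$, we may assume $u\neq0$ after exchanging them. Then \eqref{coincide} fails for $W=A(u)$ and $W'=A(u')$, which proves (2).
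\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Let $M$ be the complement in $\Sigma$ of a small open geodesic ball whose closure lies in $D$. The extension $O$ can be taken inside $\Sigma$. Theorem \ref{Th2} gives metrics $g_u=e^{\omega_u}g$ on $U$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $M$, and put $g'=e^{\chi\omega_u}g$ with $u\neq0$ small. This metric is $C^\infty$-close to $g$, hence negatively curved, and is nowhere locally isometric to $g$ on $M$.

The set $\Sigma\setminus D$ is at positive distance from $\pl M$. For small $u$, the map $\kappa_u$ therefore sends each closed $g$-geodesic avoiding $D$ to a uniformly close closed $g'$-geodesic in $M$ of the same length. The two curves are freely homotopic. In negative curvature each non-trivial class contains exactly one closed geodesic, so $L_{g'}$ and $L_g$ agree on that class.
\end{proof}

\section{Analytic solutions of the deformation equation}\label{sec:analytic}

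In this section we prove Proposition \ref{existence}. We construct two Banach spaces $\mc B$ and $\mc F$ such that spatial derivatives map $\mc B$ to $\mc F$, while both integration in time and a right inverse of $\db$ map $\mc F$ back to $\mc B$. The equation can then be solved by the ordinary implicit function theorem.

\subsection{Function spaces}

An analytic function on $O$ extends uniquely, near the diagonal of $O\times O$, to a function of $(x,y)$ that is holomorphic in $x$ and antiholomorphic in $y$. We call such functions \emph{sesquiholomorphic}. On them, $\pl$ denotes the derivative in $z(x)$ and $\db$ the derivative in $\bar z(y)$. These agree with the usual operators on the diagonal. Complex conjugation extends to the involution
\[
h^*(x,y):=\overline{h(y,x)},\qquad (\pl h)^*=\db(h^*).
\]

For $0<\eps\leq1/4$ and $t\in[0,1]$, set
\[
\delta(t,x,y):=\eps\big(\rho(x)+\rho(y)-\rho_0t\big)-\dist(x,y),\qquad
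\Omega:=\{\delta>0\}\subset[0,1]\times O\times O,
\]
where $\dist$ is the distance of $(O,g)$. The function $\delta$ is bounded above, symmetric in $(x,y)$, and $G$-invariant. Since $\rho$ is $1$-Lipschitz, $\delta(t,x,x)\geq\delta(t,x,y)$. Thus, if $(t,x,y)\in\Omega$, both $x$ and $y$ belong to
\[
M_t:=\{\rho>\rho_0t/2\},
\]
and $\dist(x,y)\leq2\eps\max\rho$. Note that $\overline U\subset M_1$.

Fix $\eps$ so small that such points $x,y$ are joined by a unique minimizing geodesic, along which $z$ is a local coordinate on a ball containing both points. We also require that $n_0$ extend sesquiholomorphically to a neighbourhood of the closure of $\{\delta(0,\cdot,\cdot)>0\}$. If $y_\sigma$ is the point of this geodesic at distance $\sigma$ from $y$, the Lipschitz property of $\rho$ gives
\begin{equation}\label{segment}
\delta(t,x,y_\sigma)\geq\delta(t,x,y)+\sigma/2,\qquad0\leq\sigma\leq\dist(x,y).
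\end{equation}
In particular each time slice of $\Omega$ is connected to the diagonal, and a sesquiholomorphic function on it is determined by its restriction to the diagonal.

Let $\mc B$ and $\mc F$ be the Banach spaces of continuous functions on $\Omega$, sesquiholomorphic in $(x,y)$, with finite norms
\[
\|h\|_{\mc B}:=\sup|h|+\sup\delta^{1/2}\big(|\pl h|+|\db h|\big),\qquad
\|f\|_{\mc F}:=\sup\delta^{1/2}|f|.
\]
The products $\mc B\times\mc B\to\mc B$ and $\mc B\times\mc F\to\mc F$ are bounded, as are $\pl,\db:\mc B\to\mc F$. The involution $*$ is an isometry of both spaces. The function $n_0$ belongs to $\mc B$, and so does every $W_j\in\mc O(O)$, viewed as a function of $x$.

If $(t,x,y)\in\Omega$, then $\delta$ is at least $\frac38\delta(t,x,y)$ on the product of the balls of radius $\frac14\delta(t,x,y)$ around $x$ and $y$. The Cauchy inequalities on these balls give
\begin{equation}\label{cauchy}
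|\pl f|+|\db f|\leq C\delta^{-3/2}\|f\|_{\mc F}\quad\textrm{on }\Omega.
\end{equation}

\begin{lemma}\label{time}
The operator $If(t,x,y):=\int_0^tf(\tau,x,y)\,d\tau$ is bounded from $\mc F$ to $\mc B$.
\end{lemma}

\begin{proof}
We have $\delta(\tau,x,y)=\delta(t,x,y)+\eps\rho_0(t-\tau)$. Therefore
\[
\int_0^t\delta(\tau,x,y)^{-1/2}d\tau\leq C,\qquad
\int_0^t\delta(\tau,x,y)^{-3/2}d\tau\leq C\delta(t,x,y)^{-1/2}.
\]
The first inequality bounds $If$. The second, with \eqref{cauchy}, bounds its derivatives.
\end{proof}

\subsection{Inverting $\db$ on the moving domain}

\begin{lemma}\label{dbar}
There is a bounded linear operator $S:\mc F\to\mc B$ with $\db Sf=f$ for all $f\in\mc F$.
\end{lemma}

\begin{proof}
We may assume $\|f\|_{\mc F}\leq1$. We first solve the equation on the diagonal, then extend the solution to $\Omega$.

\emph{Step 1: the diagonal.} The manifold $O\times O$ is Stein, so the first Cousin problem is solvable on it \cite[Theorem 5.5.1]{Ho}. Hence there is a function $k(x,y)$, holomorphic in both variables off the diagonal, such that
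\[
k(x,y)-\frac1{z(x)-z(y)}
\]
is holomorphic near the diagonal. This is the Cauchy kernel of Behnke--Stein \cite{BS}. On $\{\rho\geq0\}^2$ we have $|k|\leq C\dist^{-1}$ and $|\pl_xk|\leq C\dist^{-2}$. For $x\in M_t$ define
\[
v(t,x):=\frac1\pi\int_{M_t}k(x,y)\,f(t,y,y)\,dA(y),
\]
where $dA$ is the area form of $|dz|^2$.

Write $\delta_t(y):=\delta(t,y,y)$. This is $2\eps$ times the distance from $y$ to $\pl M_t$. The curves $\pl M_t$ form a compact smooth family. So, for any ball $B(x,s)$ and any $0<\lambda\leq s$, the area of $B(x,s)\cap M_t\cap\{\delta_t<\lambda\}$ is at most $Cs\lambda$, uniformly in $t$. Summing over dyadic $\lambda\leq s$, and using $\delta_t^{-1/2}\leq s^{-1/2}$ on the rest of the ball, we get
\[
\int_{M_t\cap B(x,s)}\delta_t^{-1/2}\,dA\leq Cs^{3/2}.
\]
Summing now over dyadic annuli around $x$ gives
\begin{equation}\label{integrals}
\int_{M_t}\frac{\delta_t(y)^{-1/2}}{\dist(x,y)}\,dA(y)\leq C,\qquad
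\int_{M_t\setminus B(x,s)}\frac{\delta_t(y)^{-1/2}}{\dist(x,y)^2}\,dA(y)\leq Cs^{-1/2}.
\end{equation}
The first bound shows that $v$ is well defined and that $|v|\leq C$. By the Cauchy--Pompeiu formula, $v(t,\cdot)$ is smooth on $M_t$ and $\db v(t,x)=f(t,x,x)$. Moreover $v$ is continuous in $(t,x)$. Indeed, near $x$ the function $f$ is continuous and the kernel is integrable, while away from $x$ the kernel is bounded and $t\mapsto\mathbf 1_{M_t}(y)f(t,y,y)$ is continuous in $L^1$.

We claim that
\begin{equation}\label{gradient}
|\pl v(t,x)|\leq C\delta_t(x)^{-1/2}.
\end{equation}
Put $s=\delta_t(x)$. Take a cutoff $\chi$ supported in $B(x,s/4)$, equal to $1$ on $B(x,s/8)$, with $|d\chi|\leq C/s$. The contribution of $(1-\chi)f$ to $\pl v(t,x)$ is $O(s^{-1/2})$ by the second bound in \eqref{integrals}. On the support of $\chi$, the function $\delta_t$ is comparable to $s$, so \eqref{cauchy} gives $|\pl(\chi f)|\leq Cs^{-3/2}$. The singular part of $k$ is a convolution kernel, so we may move the derivative onto $\chi f$. Its contribution is at most
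\[
Cs^{-3/2}\int_{B(x,s/4)}\dist(x,y)^{-1}\,dA(y)\leq Cs^{-1/2}.
\]
The holomorphic part of $k$ contributes a bounded term. This proves \eqref{gradient}.

\emph{Step 2: extension to $\Omega$.} Define
\[
Sf(t,x,y):=v(t,x)+\int_x^yf(t,x,y')\,d\bar z(y'),
\]
where the path is the minimizing geodesic. It stays in the domain of $f$ by \eqref{segment}. The form under the integral is closed in $y'$, so the path may be perturbed. It follows that $Sf$ is continuous, antiholomorphic in $y$, and satisfies $\db Sf=f$.

The function $Sf$ is also holomorphic in $x$. Its derivative in $\bar z(x)$ consists of $f(t,x,x)$, coming from $v$, and $-f(t,x,x)$, coming from the lower limit of the integral. The derivative in $z(x)$ receives no contribution from the lower limit, so
\[
\pl Sf(t,x,y)=\pl v(t,x)+\int_x^y\pl f(t,x,y')\,d\bar z(y').
\]
Write $\delta=\delta(t,x,y)$ and recall that $\delta\leq\delta_t(x)$. By \eqref{segment}, \eqref{cauchy} and \eqref{gradient},
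\begin{align*}
|Sf|&\leq C+C\int_0^{\dist(x,y)}(\delta+\sigma/2)^{-1/2}d\sigma\leq C,\\
|\pl Sf|&\leq C\delta^{-1/2}+C\int_0^\infty(\delta+\sigma/2)^{-3/2}d\sigma\leq C\delta^{-1/2}.
\end{align*}
Finally $|\db Sf|=|f|\leq\delta^{-1/2}$. Hence $\|Sf\|_{\mc B}\leq C$.
\end{proof}

\subsection{Proof of Proposition \ref{existence}}

The function $\delta$ is $G$-invariant, and the derivatives of the elements of $G$ in the coordinate $z$ are non-vanishing holomorphic or antiholomorphic functions on $O$. So each of the tensorial actions of $G$ described in Section \ref{sec:equation} is bounded on $\mc B$ and on $\mc F$. These actions commute with $\db$. Averaging $S$ over $G$, we obtain for each $j$ a bounded real linear right inverse $S_j:\mc F\to\mc B$ of $\db$ that is equivariant for the tensor type of $a_j$.

For $n\in\mc B$ and $W\in\mc O(O)^{r+1}$, define $A_j=A_j(n,W)\in\mc B$ by
\[
A_r:=W_r,\qquad A_{j-1}:=W_{j-1}-S_{j-1}\big(n\,\pl A_j+(2j+1)A_j\,\pl n\big),
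\]
and put
\[
N(n,W):=-\pl(nA_0)-\db(nA_0^*)\in\mc F.
\]
By construction $(A_j)$ solves \eqref{chain}. The maps $A_j$ and $N$ are real linear in $W$ and are continuous polynomials in $n$.

Let $\mc B_0$ be the closed real subspace of those $n\in\mc B$ for which $n^*=n$ and $n|dz|^2$ is $G$-invariant. If $n\in\mc B_0$ and $W\in\mc W$, then the $A_j$ and $N$ are invariant, and $N^*=N$. By Lemma \ref{time},
\[
\Theta(n,W):=n-n_0-I\,N(n,W)
\]
is a continuous polynomial map from $\mc B_0\times\mc W$ to $\mc B_0$. Since $N(\cdot,0)=0$, we have $\Theta(n_0,0)=0$ and $\pl_n\Theta(n_0,0)={\rm Id}$.

The analytic implicit function theorem gives a solution $n\in\mc B_0$ of $\Theta(n,W)=0$ for small $W$, depending analytically on $W$ and equal to $n_0$ at $W=0$. Set $a_j:=A_j(n,W)$ and restrict to the diagonal. Then $n$ is real and of class $C^1$ in $t$, and $(n,a_j)$ solves \eqref{chain}--\eqref{evol} on $[0,1]\times M_1$ with $n|_{t=0}=n_0$. The norms $\|n-n_0\|_{\mc B}$ and $\|a_j\|_{\mc B}$ are $O(|W|)$. Since $\overline U$ is compact in $M_1$, this proves (1) and the analyticity in (2).

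Differentiating $\Theta(n,W)=0$ at $W=0$ shows that the differential of $n_W$ is
\[
W\longmapsto\int_0^1N(n_0,W)\,dt=-2\Re\pl(n_0b_0),\qquad b_j:=\int_0^1A_j(n_0,W)\,dt .
\]
The functions $b_j$ are defined for every $W\in\mc O(O)^{r+1}$, and are real linear and equivariant in $W$. They solve \eqref{chain} with $n=n_0$, because that system is linear and $n_0$ does not depend on $t$. By the recursion, $b_r=W_r$ and $b_j-W_j$ depends only on $W_{j+1},\dots,W_r$. This completes the proof. \qed

\end{document}
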